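\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Dimension of the off-diagonal kernel]{Dimension of the Bonahon--Wong representations of the skein algebra of a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\T}[1]{\mathcal{T}_q(#1)}
\newcommand{\Sk}{\mathcal{S}_A(\Sigma)}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\uq}{\mathfrak{u}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[Def]{Theorem}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}

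\begin{document}

\begin{abstract}
Bonahon and Wong associated to each homomorphism $r:\pi_1(\Sigma)\to\SL$ a representation of the Kauffman bracket skein algebra of a closed surface $\Sigma$ at a primitive $N$-th root of $-1$, with $N$ odd. They suspected that its dimension does not depend on $r$. We compute this dimension for every $r$. It jumps over the central characters, and the jump is an explicit multiple of a Verlinde number. As an application, we determine for which characters the representation depends only on the character of $r$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq1$, let $N\geq 3$ be odd and let $A$ be a primitive $N$-th root of $-1$. The Kauffman bracket skein algebra $\Sk$ deforms the algebra of functions on the $\SL$-character variety of $\Sigma$. Each irreducible representation of $\Sk$ determines a point of this variety, its \textit{classical shadow} \cite{BW1}. A character is called \textit{central} if it is the character of a homomorphism with values in $\{\pm\Id\}$.

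In \cite{BW3}, Bonahon and Wong went in the other direction. Starting from a homomorphism $r:\pi_1(\Sigma)\to\SL$, they triangulate $\Sigma$ and take an irreducible representation of the quantum Teichm\"uller space of the complement of the vertices. Inside it they find a subspace $\FF_r$, the \textit{total off-diagonal kernel}, on which $\Sk$ acts. They prove that
$$\dim\FF_r\geq d_g,\qquad\text{where } d_1=N \text{ and } d_g=N^{3g-3}\text{ for }g\geq2,$$
with equality for generic $r$. The introduction of \cite{BW3} leaves three questions open.
\begin{itemize}
\item[(Q1)] Is $\dim\FF_r=d_g$ for every $r$? The authors suspect that it is.
\item[(Q2)] Does the representation $\FF_r$ depend only on the character of $r$?
\item[(Q3)] The representation is only shown to be well defined up to the sign changes that fix the character. Can this ambiguity be removed?
\end{itemize}

It has since been proved that the irreducible representation with a given classical shadow is unique and of dimension $d_g$, first for generic characters \cite{FKL,FKL2}, then for irreducible ones \cite{GJS}, and finally for all non-central ones \cite{KK}. Over the non-central abelian characters, Karuo and Korinman \cite{KK} also compared the construction of \cite{BW3} with that of \cite{BCGP}. These results give no upper bound for $\dim \FF_r$, since $\FF_r$ is an intersection of kernels and need not be irreducible.

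We compute $\dim\FF_r$ in all cases. Let
$$v_g=\left(\frac N4\right)^{g-1}\sum_{k=1}^{(N-1)/2}\left(\sin\frac{2\pi k}{N}\right)^{2-2g}$$
be the dimension of the $\mathrm{SO}(3)$ Witten--Reshetikhin--Turaev space of $\Sigma$ \cite{BHMV}.

\begin{maintheo}
Let $r:\pi_1(\Sigma)\to\SL$ be a homomorphism, and set
$$\kappa(r)=\begin{cases}0&\text{if the character of $r$ is not central,}\\ 1&\text{if it is central and the image of $r$ is not contained in }\{\pm\Id\},\\ 3&\text{if the image of $r$ is contained in }\{\pm\Id\}.\end{cases}$$
For $g\geq2$, we have
$$\dim\FF_r=N^{3g-3}+\kappa(r)\,2^{2g-3}\,v_g.$$
For $g=1$, we have $\dim\FF_r=(3N-1)/2$ if $\kappa(r)=3$, and $\dim\FF_r=N$ otherwise.
\end{maintheo}

For instance, when $g=2$ and $N=3$, the three dimensions are $27$, $29$ and $33$. The answer to (Q1) is therefore negative in every genus and for every $N$. As an application, we show that the answer to (Q2) is positive exactly for the non-central characters, and that the answer to (Q3) is positive.

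The method comes from Toulisse's decomposition \cite{Tou} of the local representations of \cite{BBL}. He chooses a triangulation made of simple pieces and finds the irreducible representation in a joint eigenspace of the puncture invariants, inside the tensor product of the pieces. A dimension count then turns his inequalities into equalities. We do the same with $2g$ annuli as pieces. The dimension count now shows that each annulus carries a regular representation of a quantum group. For the trivial homomorphism this gives
$$\FF_r\cong\Hom_\uq(\C,\uq^{\otimes g}),$$
where $\uq$ is the small quantum group of $\mathfrak{sl}_2$ with its adjoint action. This is the vector space attached to $\Sigma$ by the non-semisimple theory of Lyubashenko \cite{Lyu}.

Several other ingredients are borrowed. Realizing quantum groups by sums of monomials along the boundary of a triangulated surface is an idea of \cite{Fad,SS,GS}. Taking quantum group invariants to close up a surface is standard in combinatorial quantization \cite{Fai,GJS}. The structure of the adjoint representation of $\uq$ is due to Ostrik \cite{Ost}.

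\medskip

Section \ref{background} recalls the construction of $\FF_r$ and the facts we need on quantum $\mathfrak{sl}_2$. The Main Theorem is proved in Section \ref{proof}. Section \ref{skein} answers (Q2) and (Q3).

\section{Chekhov--Fock algebra and quantum $\mathfrak{sl}_2$}\label{background}

Throughout, $q=A^{-2}$. This is a primitive $N$-th root of unity, denoted by $\omega^4$ in \cite{BW3}.

\subsection{The Chekhov--Fock algebra}

We only use triangulations in which each edge has two distinct endpoints. Different edges may have the same endpoints. Let $\lambda$ be such a triangulation of a compact oriented surface, possibly with boundary. For two edges $i,j$, let $a_{ij}$ be the number of corners in which $j$ immediately follows $i$ counterclockwise around the vertex. Extend $(i,j)=a_{ij}-a_{ji}$ bilinearly to the lattice generated by the edges.

\begin{Def}
The \textit{Chekhov--Fock algebra} $\T\lambda$ has a basis $X^k$ indexed by this lattice, with product $X^kX^l=q^{(k,l)}X^{k+l}$. For an edge $i$ we write $X_i=X^i$.
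\end{Def}

Suppose now that $\lambda$ triangulates $\Sigma$ and has $p$ vertices. The \textit{puncture invariant} of a vertex $v$ is $P_v=X^k$, where $k$ is the sum of the edges at $v$. Let $H=X^k$, where $k$ is the sum of all edges.

\begin{theo}[Bonahon--Liu \cite{BL}]\label{BL}
The center of $\T\lambda$ is generated by the $X_i^N$, the $P_v$, $H$ and their inverses. The quotient of $\T\lambda$ by any character of its center is a matrix algebra of size $N^{3g-3+p}$.
\end{theo}

We have $H^2=\prod_vP_v$ and $H^N=\prod_iX_i^N$. As $N$ is odd, the values of the $X_i^N$ and of the $P_v$ determine that of $H$.

\subsection{The off-diagonal kernel}

An \textit{enhancement} of $r$ is an $r$-equivariant map $\xi$ from the vertices of the universal cover to $\mathbb{CP}^1$ that takes distinct values at the two ends of each edge. Since $\lambda$ has no loop, enhancements exist, and the value at one vertex can be prescribed.

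An enhancement gives each edge a cross-ratio \textit{weight} in $\C^*$. Choose a coordinate in which a lift of a vertex $v$ is sent to $\infty$, and let $z_0,z_1,\dots$ be the values at its successive neighbors, counterclockwise. The edge going to $z_j$ has weight $x_j=(z_{j+1}-z_j)/(z_j-z_{j-1})$. Hence
\begin{equation}\label{weights}
x_1\cdots x_j=\frac{z_{j+1}-z_j}{z_1-z_0},\qquad 1+x_1+\dots+x_1\cdots x_j=\frac{z_{j+1}-z_0}{z_1-z_0}.
\end{equation}
If $v$ has valence $n$, this gives
\begin{equation}\label{closure}
x_1\cdots x_n=1,\qquad 1+x_1+\dots+x_1\cdots x_{n-1}=0.
\end{equation}

Bonahon and Wong construct a representation $\EE$, of dimension $N^{3g-3+p}$, of an algebra containing $\T\lambda$. On $\EE$, each $X_i^N$ acts by the weight of the edge $i$, and each $P_v$ acts by $q^2$. By Theorem \ref{BL}, these properties characterize $\EE$ as a $\T\lambda$-module.

\begin{Def}[\cite{BW3}]
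Let $i_1,\dots,i_n$ be the edges at $v$, in counterclockwise order, and set
$$Q_v=\sum_{j=0}^{n-1}q^{-j}X_{i_1}\cdots X_{i_j}.$$
The \textit{total off-diagonal kernel} is $\FF_r=\bigcap_v\ker Q_v\subset\EE$.
\end{Def}

The relation $P_v=q^2$ reads $q^{-n}X_{i_1}\cdots X_{i_n}=1$. It implies that $\ker Q_v$ does not depend on the choice of the first edge. Note also that $\dim\FF_r$ is determined by the weights, so it is unchanged when $r$ is multiplied by a homomorphism to $\{\pm1\}$.

\begin{theo}[Bonahon--Wong \cite{BW3}]\label{BW}
The space $\FF_r$ carries a representation of $\Sk$ whose classical shadow is the character of $r$. Up to isomorphism, and up to the elements of $H^1(\Sigma;\Z/2)$ that fix this character, it depends only on the conjugacy class of $r$, and not on $\lambda$ or $\xi$. Moreover $\dim\FF_r\geq d_g$, with equality on a Zariski dense open set of characters.
\end{theo}

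\subsection{Quantum $\mathfrak{sl}_2$}

Let $U$ be the Hopf algebra generated by $E,F,K^{\pm1}$, with
$$KE=q^{-2}EK,\qquad KF=q^2FK,\qquad EF-FE=(q-q^{-1})(K-K^{-1}),$$
$$\Delta E=E\otimes1+K\otimes E,\qquad\Delta F=F\otimes K^{-1}+1\otimes F,\qquad\Delta K=K\otimes K.$$
Its antipode is given by $S(E)=-K^{-1}E$, $S(F)=-FK$ and $S(K)=K^{-1}$. After rescaling $E$ and $F$, this is the usual $U_{q^{-1}}(\mathfrak{sl}_2)$. We write $Z^U$ for the invariants of a module $Z$, and $Z^K$ for the vectors fixed by $K$.

The following facts are standard \cite{DK}. The elements $E^N,F^N,K^{\pm N}$ generate a central Hopf subalgebra. The quotient $U_\chi$ of $U$ by a character $\chi$ of this subalgebra has dimension $N^3$. It is semisimple when $\chi(F^N)=0$ and $\chi(K^{2N})\neq1$. The Casimir element $C=qK+q^{-1}K^{-1}-EF$ is central and satisfies
\begin{equation}\label{casimir}
T_N(C)=K^N+K^{-N}-E^NF^N,\qquad\text{where }T_N(z+z^{-1})=z^N+z^{-N}.
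\end{equation}

For $s\in\C$, let $\uq_s$ be the quotient of $U$ in which $E^N=s$, $F^N=0$ and $K^N=1$. The \textit{small quantum group} is $\uq=\uq_0$. The adjoint action makes each $\uq_s$ a $\uq$-module, and this is the module structure we use. Let $\Lambda\in\uq$ be a non-zero left integral. For every $\uq$-module $Z$ we have $\Lambda Z\subset Z^U$, with equality when $Z$ is projective.

\begin{lemma}\label{projective}
Let $P$ be a projective $U_\chi$-module and let $Y$ be a finite dimensional $U_{\chi'}$-module. If $P\otimes Y$ is a $\uq$-module, then it is a projective one.
\end{lemma}

\begin{proof}
The characters $\chi$ and $\chi'$ are inverse to each other. So for each $\uq$-module $Z$, the module $Z\otimes Y^*$ is a $U_\chi$-module. The functor $Z\mapsto\Hom_U(P\otimes Y,Z)=\Hom_U(P,Z\otimes Y^*)$ is therefore exact.
\end{proof}

The simple $\uq$-modules $L_0,\dots,L_{N-1}$ are self-dual, with $\dim L_i=i+1$. The module $L_{N-1}$ is projective. For $i\leq N-2$, the projective cover $P_i$ of $L_i$ is self-dual with socle $L_i$, and its composition factors are $L_i$ and $L_{N-2-i}$, each twice.

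A tensor product of simple modules is a sum of simple and projective modules. Modulo projectives, $L_0,\dots,L_{N-2}$ multiply according to the $\mathrm{SU}(2)$ Verlinde rule \cite{And}. In this Verlinde ring, $J=[L_{N-2}]$ satisfies $J[L_i]=[L_{N-2-i}]$, and the classes of even index span a subring. For $0\leq k\leq(N-3)/2$, set $m_k=(N-1)/2-k$, and let
$$\Theta=\sum_k[L_{2k}]^2=\sum_km_k[L_{2k}].$$
By the Verlinde formula, $v_g$ is the coefficient of $[L_0]$ in $\Theta^g$.

\begin{theo}[Ostrik \cite{Ost}]\label{ostrik}
The adjoint representation decomposes as
$$\uq\cong L_{N-1}^{\oplus N}\oplus\bigoplus_{k=0}^{(N-3)/2}\left(P_{2k}^{\oplus(N-m_k)}\oplus L_{2k}^{\oplus2m_k}\oplus L_{N-2-2k}^{\oplus2m_k}\right).$$
\end{theo}

In particular, the class of $\uq$ in the Verlinde ring is $2\Theta(1+J)$.

\section{Decomposition of the off-diagonal kernel}\label{proof}

In this section we prove the Main Theorem. We first study one annulus. We then glue $2g$ of them and compute $\dim \FF_r$ for a one-parameter family of homomorphisms. The general case is treated last.

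\medskip

\noindent\textbf{The annulus algebra.} Let $\An=(\mathbb{R}/4\Z)\times[0,1]$, with vertices $a=(0,0)$, $b=(2,0)$, $c=(1,1)$ and $d=(3,1)$. The bottom circle consists of the edges $e=[0,2]\times\{0\}$ and $e'$. The top circle consists of the edges $h=[-1,1]\times\{1\}$ and $h'$. The four shortest segments $f_1=ac$, $f_2=cb$, $f_3=bd$, $f_4=da$ complete a triangulation. In counterclockwise order, the edges at the vertices are
$$a:\ e,f_1,f_4,e';\qquad b:\ e',f_3,f_2,e;\qquad c:\ h,f_1,f_2,h';\qquad d:\ h',f_3,f_4,h.$$
Thus $(i,j)=1$ when $j$ directly follows $i$ in one of these lists, and all other pairings are given by skew-symmetry or vanish.

\medskip

\noindent\textbf{Notations.} If the list of a vertex $v$ is $i_0,i_1,i_2,i_3$, set
$$W_v=X^{i_0}+X^{i_0+i_1}+X^{i_0+i_1+i_2},\qquad k_v=i_0+i_1+i_2+i_3,\qquad K_v=X^{k_v}.$$
In an irreducible representation, the scalar $X_i^N$ is called the weight of the edge $i$. We write $x_1,\dots,x_4$ for the weights of $f_1,\dots,f_4$, and $y_e,y_{e'},y_h,y_{h'}$ for those of the boundary edges.

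\begin{lemma}\label{relations}
Let $\{v,w\}$ be $\{a,b\}$ or $\{c,d\}$. Then $K_vK_w$ is central in $\T\An$, and
$$K_vW_v=q^{-2}W_vK_v,\quad K_vW_w=q^2W_wK_v,\quad[W_v,W_w]=(q-q^{-1})(K_v-K_w).$$
The elements attached to $a,b$ commute with those attached to $c,d$. Finally, $W_v^N$ is the sum of the $N$-th powers of its three terms.
\end{lemma}

\begin{proof}
The rotations of $\An$ preserving the triangulation act transitively on the vertices, so we may take $v=a$. One finds $(k_a,e)=-1$ and $(k_a,e')=1$, and $k_a$ pairs trivially with the other edges. This gives all statements about the $K$'s.

The pairs formed by a term of $W_a$ and a term of another $W$ pair trivially, except for the following:
$$\begin{array}{lll}
W_b:&(e+f_1+f_4,\ e')=1,&(e,\ e'+f_3+f_2)=-1,\\
W_c:&(e,\ h+f_1)=1,&(e+f_1,\ h)=-1,\\
W_d:&(e+f_1,\ h'+f_3+f_4)=1,&(e+f_1+f_4,\ h'+f_3)=-1.
\end{array}$$
The first line gives $[W_a,W_b]$. In each of the other two lines, the two contributions cancel.

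Each term of $W_a$ pairs to $1$ with each later term. The last statement follows from the $q$-binomial formula.
\end{proof}

Call an irreducible representation $M$ of $\T\An$ \textit{normalized} if $K_aK_b=K_cK_d=1$ on $M$. Such an $M$ carries two commuting actions of $U$. The \textit{bottom action} is $(E,F,K)=(W_a,W_b,K_a)$, and the \textit{top action} is $(E,F,K)=(W_c,W_d,K_c)$.

\begin{lemma}\label{free}
Any weights such that
\begin{equation}\label{normal}
(y_ey_{e'})^2x_1x_2x_3x_4=(y_hy_{h'})^2x_1x_2x_3x_4=1
\end{equation}
are the weights of a unique normalized representation $M$. It has dimension $N^3$. For each of the two actions, $M$ is free of rank one over the corresponding quotient $U_\chi$. The commutant of the top action is the bottom algebra $U_\chi$.
\end{lemma}

\begin{proof}
The form is unimodular on the span of $k_a,e,k_c,h,f_1,f_2$. Together with the vectors $k_a+k_b$ and $k_c+k_d$ of its kernel, these six vectors form a basis modulo $N$. This gives the first two statements.

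Consider the bottom action, and let $O\subset\End(M)$ be the algebra generated by $X_e$, $X_{f_1}$ and $X_h$. It has dimension at most $N^3$. We make three observations.
\begin{itemize}
\item The monomial $K_a$ normalizes $O$.
\item The element $W_a$ is the sum of an element of $O$ and of the monomial $X^{e+f_1+f_4}$.
\item The first two terms of $W_b$ commute with $O$, and its third term lies in $K_bO$.
\end{itemize}
They imply that $OU_\chi\subset U_\chi O$, so $U_\chi O$ is a subalgebra of $\End(M)$.

This subalgebra contains $X_{f_4}$, by the second observation. It then contains $X_{e'}$ (use $K_a$), $X_{f_2}X_{f_3}$ (use $K_b$), $X_{f_3}$ (use $W_b$), and so $X_{f_2}$. The relation $K_cK_d=1$ shows that it contains $X_{h'}^2$, hence $X_{h'}$ because $N$ is odd. So $U_\chi O=\End(M)$.

The multiplication $U_\chi\otimes O\to\End(M)$ is thus onto. Its source has dimension at most $N^6$ and its target has dimension $N^6$, so it is bijective. Therefore $\End(M)\cong M^{\oplus N^3}$ is a free left $U_\chi$-module of rank $N^3$. By the Krull--Schmidt theorem, $M\cong U_\chi$. The top action is symmetric.

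The commutant of the top action now has dimension $N^3$. It contains the bottom algebra, which acts faithfully and has the same dimension.
\end{proof}

Let $\bar\An$ be $\An$ with the opposite orientation. We denote its edges and operators with a bar. It is isomorphic to $\An$ as a triangulated oriented surface, so the two lemmas apply to it. Its four lists are those of $\An$ read backwards.

\begin{lemma}\label{mirror}
Let $M$ be a normalized representation of $\T\An$. There is a normalized representation $\bar M$ of $\T{\bar\An}$ with weights $x_j^{-1}$ on the interior edges and $-y^{-1}$ on the boundary edges. As a $U\otimes U$-module, it is isomorphic to the dual $M^*$.
\end{lemma}

\begin{proof}
Let $\theta:\T{\bar\An}\to\T\An$ be the anti-isomorphism sending $\bar X_i$ to $X_i^{-1}$ for interior edges and to $-X_i^{-1}$ for boundary edges. Let $\bar M$ be the dual vector space of $M$, with action given by the transpose of $\theta$. We have $\theta(\bar K_v)=K_v^{-1}$ and $\theta(\bar W_v)=-q^{-1}K_v^{-1}W_v$. For both actions, this reads
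$$\theta(\bar E)=q^{-1}S(E),\qquad\theta(\bar F)=qS(F),\qquad\theta(\bar K)=S(K).$$
The factors $q^{\mp1}$ are removed by conjugating with $K^{(N+1)/2}$.
\end{proof}

We will use the following weights. Let the holonomy of the core of $\An$ be $z\mapsto\ell z+s$, and let the lifts of $a$ be sent to $\infty$. Normalize so that a lift of the triangle $(e,f_1,f_2)$ has values $\infty,0,1$ at $a,b,c$. Let $\tau$ be the value at the third vertex of the triangle adjacent along $f_2$. For a suitable orientation of the core, the neighbors of $a$ have values $0,\,1,\,\ell\tau+s,\,s$, and those of $b$ have values $\infty,\tau,1,\infty$. By (\ref{weights}),
$$x_1x_4=-\ell\tau,\quad1+x_1+x_1x_4=s,\quad x_3x_2=-\tau,\quad1+x_3+x_3x_2=0.$$
So, by Lemma \ref{relations}, the bottom action on a normalized representation with these interior weights satisfies
\begin{equation}\label{frob}
E^N=y_es,\qquad F^N=0,\qquad K^N=-y_ey_{e'}\ell\tau,\qquad K^{2N}=K_a^N/K_b^N=\ell.
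\end{equation}

\medskip

\noindent\textbf{Gluing the annuli.} Take $g$ copies $\An_1,\dots,\An_g$ of $\An$ and their mirror images. Glue $\An_i$ to $\bar\An_i$ by the identity along $h$, $h'$ and $e'$. The result is a torus with one hole, bounded by the edges $e$ and $\bar e$. Then glue the edge $\bar e$ of $\bar\An_i$ to the edge $e$ of $\An_{i+1}$, for $i\in\Z/g$, matching $a$ with $a$ and $b$ with $b$.

We obtain a triangulation $\lambda_0$ of $\Sigma$. It has no loop, and its $2g+2$ vertices are $a$, $b$ and the $c_i,d_i$. The core of $\An_1$ is non-separating, and we may arrange for it to be any given non-separating simple closed curve. Sending each glued edge to the product of its two halves defines a morphism
$$\T{\lambda_0}\longrightarrow\bigotimes_{i=1}^g\T{\An_i}\otimes\T{\bar\An_i}.$$

\begin{Def}
A \textit{local model} of $(r,\xi)$ is a tensor product
$$V=M_1\otimes M_1'\otimes\dots\otimes M_g\otimes M_g'$$
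of normalized representations of the algebras $\T{\An_i}$ and $\T{\bar\An_i}$, on which each $X_j^N\in\T{\lambda_0}$ acts by the weight that $\xi$ gives to the edge $j$.
\end{Def}

Local models exist. Indeed, the boundary circles of the annuli are glued in $g+1$ cyclic chains, one around $\{a,b\}$ and one around each $\{c_i,d_i\}$. For each circle, (\ref{normal}) prescribes the product of its two boundary weights up to sign. In a given chain, we can split the weights of the glued edges accordingly as soon as the product of these prescribed numbers equals the product of the weights of the glued edges. By (\ref{closure}), applied at the two vertices of the chain, this equality holds up to a sign, and we are free to adjust one sign. Only roots are extracted in this construction, so a local model deforms continuously under small deformations of $(r,\xi)$.

A local model carries $g+1$ commuting actions of $U$. The action $U^{(0)}$ is the tensor product of the $2g$ bottom actions. For $i\geq1$, the action $U^{(i)}$ is the tensor product of the top actions on $M_i\otimes M_i'$.

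\begin{prop}\label{mainprop}
These $g+1$ actions factor through $\uq$, and $\FF_r$ is isomorphic to the space of vectors of $V$ that are invariant under all of them.
\end{prop}

\begin{proof}
Denote by $E_j,F_j,K_j$ the generators of $U^{(j)}$. We describe $U^{(0)}$; the other actions are identical, with $c_j,d_j,h$ in place of $a,b,e$. Call \textit{distinguished} the edge $e$ of $\An_1$ and the edges $h$ of $\An_1,\dots,\An_g$. Each vertex of $\lambda_0$ is an endpoint of exactly one distinguished edge.

Let $i_1,\dots,i_n$ be the edges of $\lambda_0$ at $a$, in counterclockwise order, with $i_n$ distinguished. Going around $a$, one crosses the annuli in the order $\An_1,\bar\An_1,\dots,\bar\An_g$. The formula for $\Delta E$ gives
$$E_0=\sum_{j=0}^{n-1}X^{e+i_1+\dots+i_j}=X_e\Big(1+q^{-1}\sum_{j=1}^{n-1}X^{i_1+\dots+i_j}\Big)=X_eQ_a.$$
Here $X_e\in\T{\An_1}$. For the last equality we used $X^{i_1+\dots+i_j}=q^{1-j}X_{i_1}\cdots X_{i_j}$, which holds because two edges at $a$ can only share a corner at $a$.

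Going around $b$, one crosses the annuli in the opposite order. So the formula for $\Delta F$ gives $F_0=\bar X_eQ_b$, with $\bar X_e\in\T{\bar\An_g}$, where the order at $b$ also ends with the distinguished edge. Finally, $P_a=K_0$ and $P_b=K_0^{-1}$.

By Lemma \ref{relations} and the coproduct of $E^N$ and $F^N$, the scalars $E_0^N$ and $F_0^N$ are multiples of the sums in (\ref{closure}), and $K_0^N$ is the product in (\ref{closure}). So the actions factor through $\uq$.

Let $V_1\subset V$ be the subspace fixed by all the $K_j$. The operator $X_e$ of $\An_1$, or $X_h$ of $\An_j$, permutes the $N$ eigenspaces of the corresponding $K_j$ cyclically and commutes with the other ones. All joint eigenspaces therefore have the same dimension, and
$$\dim V_1=N^{6g-(g+1)}=N^{3g-3+p},\qquad p=2g+2.$$

The algebra $\T{\lambda_0}$ acts on $V_1$ with all $P_v$ equal to $1$. Multiply the generators of the distinguished edges by $q^2$. This makes all $P_v$ equal to $q^2$, and it changes neither the weights nor the operators $Q_v$ above. By Theorem \ref{BL}, the resulting module is isomorphic to $\EE$. So $\FF_r$ is the subspace of $V$ defined by the equations $K_j=1$ and $E_j=F_j=0$.
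\end{proof}

\medskip

\noindent\textbf{A family of unipotent homomorphisms.} Fix $s\in\C$ and $\tau\notin\{0,1,1-s\}$. Equip $\An_1$ with the holonomy $z\mapsto z+s$ and with the values at the vertices described before (\ref{frob}). Do the same for $\An_2,\dots,\An_g$ with trivial holonomy.

Folding each $\bar\An_i$ onto $\An_i$ maps $\Sigma$ onto the union of the $\An_i$ glued along $e$. Pulling back, we get an enhanced homomorphism $r_s$. Its image is generated by the unipotent matrix with upper right entry $s$.

\begin{prop}\label{special}
We have $\FF_{r_s}\cong\big(\uq_s\otimes\uq^{\otimes(g-1)}\big)^U$.
\end{prop}

\begin{proof}
The two triangles adjacent to a glued edge have the same value at their third vertex, so every glued edge has weight $-1$. The interior weights of $\bar\An_i$ are the inverses of those of $\An_i$.

Let $M_i$ be the normalized representation with the interior weights of $\An_i$ and with $y_e=y_h=1$ and $y_{e'}=y_{h'}=-1/\tau$. Let $M_i'=\bar M_i$. By Lemma \ref{mirror}, this is a local model, and $M_i\otimes M_i'\cong\End(M_i)$ with both copies of $U$ acting by the adjoint action.

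By Lemma \ref{free}, the invariants of the top action in $\End(M_i)$ form the bottom algebra. By (\ref{frob}), this algebra is $\uq_s$ for $i=1$ and $\uq$ for $i\geq2$. We conclude with Proposition \ref{mainprop}.
\end{proof}

For $g=1$ and $s=0$, the right-hand side is the center of $\uq$, of dimension $(3N-1)/2$ \cite{Ker}. This already answers (Q1). To treat all cases, define for a $\uq$-module $Z$
$$\varepsilon_s(Z)=\dim(\uq_s\otimes Z)^U-N\dim Z^K.$$
This is additive in $Z$. When $Z$ is self-dual, its first term is $\dim\Hom_U(Z,\uq_s)$.

\begin{lemma}\label{excess}
The function $\varepsilon_s$ vanishes on projective modules. For $0\leq k\leq(N-3)/2$,
$$\big(\varepsilon_s(L_{2k}),\ \varepsilon_s(L_{N-2-2k})\big)=\begin{cases}(m_k,\ 2m_k)&\text{if }s=0,\\(0,\ m_k)&\text{if }s\neq0.\end{cases}$$
\end{lemma}

\begin{proof}
The dimension of $L_i^K$ is $1$ for $i$ even and $0$ for $i$ odd. So $\dim P_i^K=2$ for $i\leq N-2$.

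By Theorem \ref{ostrik}, the module $L_i$ occurs $2N$ times as a composition factor of $\uq$ for $i\leq N-2$, and $L_{N-1}$ occurs $N$ times. So $\varepsilon_0$ vanishes on projectives. Composition multiplicities are ranks of idempotents, so they are constant in the continuous family $\uq_s$. Hence $\varepsilon_s$ vanishes on projectives for all $s$. The values of $\varepsilon_0$ on simple modules are read from the socle of $\uq$ in Theorem \ref{ostrik}.

Assume now that $s\neq0$. For each $\gamma\in\C$, there is a $U$-module $Y_\gamma$ with basis $v,Ev,\dots,E^{N-1}v$ on which
$$Kv=v,\qquad E^N=s,\qquad F=E^{-1}(qK+q^{-1}K^{-1}-\gamma).$$
The Casimir element acts on it by $\gamma$. Let $Y$ be the module given by the same formulas over the ring $R=\C[\gamma]/(T_N(\gamma)-2)$. By (\ref{casimir}), it is a $\uq_s$-module. The elements $E$, $K$ and $C$ generate $\End_R(Y)$, so $\uq_s\cong\End_R(Y)$ by dimension. In particular, $Z\mapsto Z^K$ is an equivalence from $\uq_s$-modules to $R$-modules, with $\gamma$ acting by the Casimir element.

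Fix $i\leq N-2$. The space $\Hom_U(L_i,\End_R(Y))$ consists of the maps $L_i\otimes Y\to Y$ that are linear over both $U$ and $R$. By the above equivalence, it is $\Hom_R(\operatorname{coker}D,R)$, where
$$D=\Delta C-\gamma\quad\text{acts on}\quad(L_i\otimes Y)^K\cong R^{i+1}.$$
As $R$ is self-injective, this space has the same dimension as $\operatorname{coker}D$. Now
$$\Delta(EF)=EF\otimes K^{-1}+K\otimes EF+E\otimes F+KF\otimes EK^{-1}.$$
So $D$ is tridiagonal in a weight basis, and the last term puts non-zero constants on one of its two off-diagonals. It follows that $\operatorname{coker}D\cong R/(\det D)$.

We compute $\det D$ as a polynomial in $\gamma=z+z^{-1}$, for generic $z$. On the two-dimensional space $(L_1\otimes Y_\gamma)^K$, the formula above shows that $\Delta C$ has trace $(q+q^{-1})\gamma$ and determinant $\gamma^2+q^2+q^{-2}-2$. So $L_1\otimes Y_\gamma$ is the sum of the two modules obtained by replacing $z$ with $qz$ and with $q^{-1}z$. Using $L_1\otimes L_{i-1}=L_i\oplus L_{i-2}$, we get by induction
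$$\det D=\prod_{w=-i,-i+2,\dots,i}\left(q^wz+q^{-w}z^{-1}-z-z^{-1}\right).$$

If $i$ is even, the factor $w=0$ vanishes. Then $\dim\operatorname{coker}D=N$ and $\varepsilon_s(L_i)=0$.

If $i$ is odd, grouping $w$ with $-w$ shows that $\det D$ is a non-zero multiple of
$$\prod_{w=1,3,\dots,i}\big(\gamma^2-(\zeta_w+\zeta_w^{-1})^2\big),$$
where $\zeta_w$ is the $N$-th root of unity with $\zeta_w^2=q^w$. The roots of this polynomial are simple. The polynomial $T_N$ takes the value $2$ at $\zeta_w+\zeta_w^{-1}$ and the value $-2$ at its opposite. So $\dim\operatorname{coker}D=(i+1)/2$, which is $m_k$ for $i=N-2-2k$.
\end{proof}

We can now compute $\dim\FF_{r_s}$. For $g=1$, Proposition \ref{special} gives $N+\varepsilon_s(L_0)$. This is $(3N-1)/2$ for $s=0$, and $N$ for $s\neq0$.

For $g\geq2$, set $Z=\uq^{\otimes(g-1)}$. The eigenvalues of $K$ on $\uq$ all have the same multiplicity, so $N\dim Z^K=N^{3g-3}$. The module $Z$ is a sum of simple and projective modules, and its class in the Verlinde ring is
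$$\big(2\Theta(1+J)\big)^{g-1}=2^{2g-3}\,\Theta^{g-1}(1+J).$$
Write $\Theta^{g-1}=\sum_kn_k[L_{2k}]$. Then $L_{2k}$ and $L_{N-2-2k}$ each occur $2^{2g-3}n_k$ times as summands of $Z$. Moreover $\sum_km_kn_k$ is the coefficient of $[L_0]$ in $\Theta^g$, which is $v_g$. Lemma \ref{excess} gives
$$\dim\FF_{r_s}=N^{3g-3}+\varepsilon_s(Z)=N^{3g-3}+\begin{cases}3\cdot2^{2g-3}v_g&\text{if }s=0,\\2^{2g-3}v_g&\text{if }s\neq0.\end{cases}$$
This proves the Main Theorem for the homomorphisms $r_s$.

\medskip

\noindent\textbf{Proof in the general case.} Suppose first that the character of $r$ is central. After conjugating $r$ and multiplying it by a homomorphism to $\{\pm1\}$, we have $r=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ for some $u\in H^1(\Sigma;\C)$. The case $u=0$ is that of $r_0$. It remains to show that the function $\delta(u)=\dim\FF_r$ is constant on $H^1(\Sigma;\C)\setminus\{0\}$.

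This function is upper semicontinuous for the Zariski topology. Indeed, fix the values of $\xi$ on one lift of each vertex. This defines an enhancement for $u$ in a Zariski open set, on which the weights are regular functions, and such open sets cover $H^1(\Sigma;\C)$. Over each of them, the algebras $\End(\EE)$ form an algebraic vector bundle, by Theorem \ref{BL}. The left ideal generated by the $Q_v$ has codimension $\dim\EE\cdot\delta(u)$, and this codimension is upper semicontinuous.

By Theorem \ref{BW}, the function $\delta$ is invariant under the mapping class group. So each closed set $\{\delta\geq k\}$ is invariant under $\mathrm{Sp}(2g,\Z)$, and hence under its Zariski closure $\mathrm{Sp}(2g,\C)$. This group acts transitively on non-zero vectors. Thus $\delta(u)=\dim\FF_{r_1}$ for all $u\neq0$.

\medskip

Suppose now that the character of $r$ is not central. We claim that some non-separating simple closed curve has trace different from $\pm2$.

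Present $\Sigma$ as a $4g$-gon with opposite sides identified. This gives generators $\alpha_1,\dots,\alpha_{2g}$ of $\pi_1(\Sigma)$ that are simple and cross pairwise exactly once. For $i\neq j$, all the curves $\alpha_i\alpha_j^n$ are simple and non-separating. Assume that their traces are all $\pm2$. If $r(\alpha_j)\neq\pm\Id$, conjugate it to $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The trace of $r(\alpha_i\alpha_j^n)$ is bounded in $n$, so every $r(\alpha_i)$ is upper triangular. In all cases the character is central, which proves the claim.

Choose $\lambda_0$ so that this curve is the core of $\An_1$. Choose $\xi$ so that $a$ is sent to a fixed point of the holonomy of this core, and let $V$ be a local model. By (\ref{frob}), the bottom action on $M_1$ has $F^N=0$ and $K^{2N}=\ell\neq1$. It therefore factors through a semisimple algebra $U_\chi$.

Let $\Lambda_j$ be the action of the integral through $U^{(j)}$. By Lemmas \ref{free} and \ref{projective}, each $M_i\otimes M_i'$ is projective for $U^{(i)}$. So its space of invariants $N_i$ is the image of $\Lambda_i$.

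The two bottom actions preserve $N_1$, and the first one is semisimple. Hence $N_1$ is a sum of modules $P\otimes Y$, with $P$ a projective $U_\chi$-module. By Lemma \ref{projective}, the module $N_1\otimes\dots\otimes N_g$ is projective for $U^{(0)}$. Proposition \ref{mainprop} then gives
$$\dim\FF_r=\operatorname{rank}(\Lambda_0\Lambda_1\cdots\Lambda_g).$$

The variety $\Hom(\pi_1(\Sigma),\SL)$ is irreducible \cite{RBC}. By Theorem \ref{BW}, there are homomorphisms $r'$ arbitrarily close to $r$ with $\dim\FF_{r'}=d_g$. Deform $V$ into a local model of such an $r'$. The rank of $\Lambda_0\cdots\Lambda_g$ cannot decrease under a small deformation, and the image of this operator always consists of invariant vectors. So $\dim\FF_r\leq\dim\FF_{r'}=d_g$. The opposite inequality is part of Theorem \ref{BW}. This completes the proof of the Main Theorem. \qed

\section{Representations of the skein algebra}\label{skein}

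We now answer (Q2) and (Q3). We use the following result, due to Karuo and Korinman \cite{KK}; see also \cite{Wang} for the torus. The center of $\Sk$ is the algebra of functions on the character variety \cite{FKL}.

\begin{theo}[\cite{KK,Wang}]\label{KK}
The quotient of $\Sk$ by the maximal ideal of its center defined by a non-central character is a matrix algebra of size $d_g$.
\end{theo}

\begin{theo}
The representation $\FF_r$ of $\Sk$ is determined up to isomorphism by the conjugacy class of $r$, with no sign ambiguity. Moreover:
\begin{itemize}
\item[1.] If the character of $r$ is not central, then $\FF_r$ is irreducible and depends only on this character.
\item[2.] Every central character is the character of two homomorphisms $r$ and $r'$ such that $\FF_r$ and $\FF_{r'}$ are not isomorphic.
\end{itemize}
\end{theo}

\begin{proof}
Suppose that the character is not central. By the Main Theorem, $\FF_r$ is a module of dimension $d_g$ over the matrix algebra of Theorem \ref{KK}. It is therefore its unique simple module, whatever choices were made. This proves 1.

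A central character takes only the values $\pm2$, so no non-zero element of $H^1(\Sigma;\Z/2)$ fixes it. Theorem \ref{BW} then leaves no sign ambiguity. Such a character is that of a homomorphism $r$ with values in $\{\pm\Id\}$, and also that of the product $r'$ of $r$ with a non-trivial unipotent homomorphism. By the Main Theorem, $\dim\FF_r>\dim\FF_{r'}$. This proves 2.
\end{proof}

\begin{rem}
The representation of $\Sk$ obtained in \cite{Tou} from a local representation is a sum of $N^g$ off-diagonal kernels. Its dimension is therefore $N^g$ times the number given by the Main Theorem.
\end{rem}

\begin{rem}
The isomorphism $\FF_{r_0}\cong\Hom_\uq(\C,\uq^{\otimes g})$ is proved here as an isomorphism of vector spaces. We expect it to intertwine the action of $\Sk$ with the one coming from Lyubashenko's theory, but we do not prove this, and nothing above depends on it.
\end{rem}

\end{document}
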